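# A short proof of hypercontractivity for iterated maxima and minima of independent random variables

Claude

*Autonomous unpublished manuscript*

**Summary:** Hitczenko, Kwapień, Li, Schechtman, Schlumprecht and Zinn characterized the nonnegative random variables whose i.i.d. minima, maxima, and iterated maxima and minima have uniformly comparable moments. We give a short, self-contained proof of their theorem, including the uniformity of the constants. The argument rests on the fact that the positive and negative deviations of a random variable from its mean have equal expectations. It applies without change to all nondecreasing 1-homogeneous functions of independent variables.

## Section 1. Introduction.

This note concerns the main theorem of Hitczenko, Kwapień, Li, Schechtman, Schlumprecht and Zinn (1998), cited below as HKLSSZ with the numbering of the 1996 preprint. Let $m_n(X)$ and $M_n(X)$ be the minimum and the maximum of $n$ independent copies of $X\ge0$, and let $0<p<q<\infty$. Suppose that for all $n$
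$$\|m_n(X)\|_q\le C\|m_n(X)\|_p\quad\text{and}\quad\|M_n(X)\|_q\le C\|M_n(X)\|_p.\tag{1.1}$$
The theorem says that a single constant $D=D(p,q,C)$ then serves for all iterations:
$$\|M_{n_1}m_{k_1}\cdots M_{n_l}m_{k_l}(X)\|_q\le D\,\|M_{n_1}m_{k_1}\cdots M_{n_l}m_{k_l}(X)\|_p.\tag{1.2}$$
Moreover, the two halves of (1.1) are equivalent to regularity conditions on the lower and the upper tail of $X$, respectively.

We keep the plan of HKLSSZ. One derives the tail conditions, deduces an inequality in one variable, and extends it to many variables by Minkowski's inequality. The last step is classical; see Bonami (1970), Beckner (1975) and, for its use in comparing moments, Kwapień and Szulga (1991). There are three reasons for returning to the other steps.

The first and main reason is the one-variable inequality
$$\|s\vee\sigma X\wedge t\|_q\le\|s\vee X\wedge t\|_p.\tag{1.3}$$
The only proof we know of, Lemma 5.1 of HKLSSZ, divides the pairs $(s,t)$ into five regions and estimates both sides on each. We do not estimate the two sides separately. Take $p=1$, call the variable on the right $Y$ and the one on the left $Z$, and scale both so that $EY=1$. Since $Z\le Y$,
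$$E(Z-1)^+\le E(Y-1)^+=E(1-Y)^+\le E(1-Z)^+.\tag{1.4}$$
For small $\sigma$, one of these two inequalities holds with a large factor to spare. That factor pays for the passage from the first moment to the $q$-th.

The second reason is the derivation of the tail conditions. In HKLSSZ they come from two comparison theorems for pairs of variables, which build on de la Peña, Montgomery-Smith and Szulga (1994). Those theorems are proved along the levels $\|m_n\|_p$ and $\|M_n\|_p$, and the gaps are filled by doubling estimates. We use the same basic tool, the Paley–Zygmund inequality, but fix the level first and choose $n$ to suit it. This leaves no gaps to fill.

The third reason is that (1.4) does not depend on the form of the truncation in (1.3). It handles every nondecreasing $\varphi$ with $\varphi(x)/x$ nonincreasing, and so gives a somewhat stronger theorem.

Section 2 contains the notation and two standard lemmas. Sections 3 and 4 treat minima and maxima, and Section 5 proves the main theorem. Apart from Section 2, the proof that (1.1) implies (1.2) uses only Lemmas 3.1, 4.1 and 5.1. The other statements recover the remaining equivalent conditions of HKLSSZ and some consequences. Section 6 collects a few remarks.

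## Section 2. Notation and two basic lemmas.

The exponents $0<p<q<\infty$ are fixed, and $\|W\|_r=(E|W|^r)^{1/r}$. The letter $X$ denotes a nonnegative random variable with $0<\|X\|_q<\infty$, and
$$F(t)=P(X\le t),\qquad G(t)=P(X>t),\qquad H(t)=EX^qI_{\{X>t\}}.$$
We write $\wedge$ and $\vee$ for minimum and maximum. For $s\le t$ the expression $s\vee x\wedge t$ needs no brackets.

A nonnegative variable in $L_q$ belongs to $\min\mathcal H_{p,q}(C)$ if it satisfies the first half of (1.1) for all $n$. It belongs to $\max\mathcal H_{p,q}(C)$ if it satisfies the second half, and to $\min\max\mathcal H_{p,q}(C)$ if it satisfies both. The two tail conditions are as follows.

**(L)** For all $\varepsilon,\rho>0$ there is $\tau\in(0,1)$ such that $F(\tau t)\le\varepsilon F(t)$ for $0\le t\le\rho\|X\|_p$.

**(U)** For every $\rho>0$ there is $B>0$ such that $H(t)\le Bt^qG(t)$ for $t\ge\rho\|X\|_p$.

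The statements of Sections 3–5 keep their form when $(X,p,q)$ is replaced by $(X^p,1,q/p)$, each function $\varphi$ being replaced by $\varphi(x^{1/p})^p$. They are also invariant under scaling. **In all proofs we therefore assume that $p=1<q$ and $EX=1$.** Given $C\ge1$, we put
$$\delta=(2C)^{-q/(q-1)}<1/2.$$

**Lemma 2.1 (Paley–Zygmund).** *Let $W\ge0$ and $\|W\|_q\le C\,EW<\infty$. If $P(W>t)\le\delta$, then $EW\le2t$.*

**Proof.** By Hölder's inequality, $EW\le t+\|W\|_q\,\delta^{1-1/q}\le t+EW/2$. ∎

**Lemma 2.2.** *Let $X_1,\dots,X_n\ge0$ be independent and let $h:\mathbb R_+^n\to\mathbb R_+$ be Borel. Suppose that $\|g(\sigma X_i)\|_q\le Eg(X_i)$ whenever $g$ is obtained from $h$ by fixing all variables but the $i$-th. Then*
$$\|h(\sigma X_1,\dots,\sigma X_n)\|_q\le Eh(X_1,\dots,X_n).$$

**Proof.** Let $X'=(X_1,\dots,X_{n-1})$, and let $E_n$ be the expectation in $X_n$. The hypothesis, Minkowski's inequality and induction on $n$ give, in turn,
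$$\|h(\sigma X',\sigma X_n)\|_q\le\|E_nh(\sigma X',X_n)\|_{L_q(X')}\le E_n\|h(\sigma X',X_n)\|_{L_q(X')}\le Eh(X',X_n).\qquad∎$$

## Section 3. Hypercontractivity of minima.

**Lemma 3.1.** *If $X\in\min\mathcal H_{p,q}(C)$, then (L) holds with $\tau=\tau(p,q,C,\varepsilon,\rho)$.*

**Proof.** Let $0<t\le1/3$ and $0<\tau<1/2$. Since $EX=1$, Lemma 2.1 shows that $G(t)>\delta$. Suppose that $u=F(\tau t)>0$, and take $n=\lfloor1/(\delta u)\rfloor$. Then
$$P(m_n>\tau t)=(1-u)^n\le\frac1{1+nu}\le\delta.$$
Hence $Em_n\le2\tau t$ by Lemma 2.1, and $G(t)^n\le2\tau$ by Markov's inequality. Taking logarithms,
$$\log\frac1{2\tau}\le n\log\frac1{G(t)}\le n\,\frac{F(t)}{G(t)}\le\frac{F(t)}{\delta^2F(\tau t)}.$$
With $\tau=\frac12\exp(-1/(\varepsilon\delta^2))$ we get $F(\tau t)\le\varepsilon F(t)$ for $0<t\le1/3$, and for $t=0$ by right continuity. If $\rho>1/3$, replace $\tau$ by $\tau/(3\rho)$ and use the monotonicity of $F$. ∎

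The next result is Theorem 3.4 of HKLSSZ.

**Theorem 3.2.** *The following are equivalent:*

(i) *$X\in\min\mathcal H_{p,q}(C)$ for some $C$;*

(ii) *for some $\varepsilon\in(0,1)$ and some $\tau,\rho>0$, one has $F(\tau t)\le\varepsilon F(t)$ for $0\le t\le\rho\|X\|_p$;*

(iii) *$X$ satisfies (L);*

(iv) *for some $\sigma>0$, one has $\|t\wedge\sigma X\|_q\le\|t\wedge X\|_p$ for all $t\ge0$.*

**Proof.** Lemma 3.1 gives (i) ⇒ (iii), and (iii) ⇒ (ii) is trivial. For (ii) ⇒ (iii), we may assume $\tau<1$. Iteration gives $F(\tau^kt)\le\varepsilon^kF(t)$, and the range of $t$ is enlarged as in Lemma 3.1.

(iii) ⇒ (iv). Take $\tau$ from (L) with $\varepsilon=1/q$ and $\rho=1$, and put $\sigma=\tau(1-1/q)/\|X\|_q\le\tau$. For $t\ge\tau$ we have $\|\sigma X\|_q\le\tau G(\tau)\le E(t\wedge X)$.

For $0<t<\tau$, put $Y=1\wedge(X/t)$ and $Z=1\wedge(\sigma X/t)$. Then $qP(Y\le y)\le P(Z\le y)$ for $0\le y<1$. Integrating and using Bernoulli's inequality,
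$$EZ^q\le EZ\le1-q(1-EY)\le(EY)^q.$$

(iv) ⇒ (i). By monotone convergence, (iv) also holds for $t=\infty$. Lemma 2.2 with $h=x_1\wedge\dots\wedge x_n$ gives $C=1/\sigma$. ∎

**Remark 3.3.** HKLSSZ call $X$ *subregular at $0$* if $\lim_{\tau\to0}\limsup_{t\to0}F(\tau t)/F(t)=0$; we read $0/0$ as $0$. This property follows from (iii) and implies (ii), so it is equivalent to (L).

Under (i), the constant $\sigma$ may be taken to depend only on $p,q,C$, because $\|X\|_q\le C\|X\|_p$. Under (ii) or (iii) it depends on the constants there and, unavoidably, on the ratio $\|X\|_q/\|X\|_p$, which those conditions do not bound.

## Section 4. Hypercontractivity of maxima.

**Lemma 4.1.** *If $X\in\max\mathcal H_{p,q}(C)$, then (U) holds with $B=B(p,q,C,\rho)$.*

**Proof.** Let $t\ge\rho$. We may assume $G(t)>0$. If $G(t)>\delta$, then $H(t)\le C^q\le\delta^{-1}(C/\rho)^qt^qG(t)$.

Otherwise take $n=\lfloor\delta/G(t)\rfloor$, so that $\delta/2\le nG(t)\le\delta$. Then $P(M_n>t)\le\delta$, and Lemma 2.1 gives $\|M_n\|_q\le2Ct$. Restricting to the event that exactly one of the $n$ copies exceeds $t$, and using $F(t)^{n-1}\ge1-\delta\ge1/2$, we obtain
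$$(2Ct)^q\ge EM_n^q\ge nF(t)^{n-1}H(t)\ge\frac{\delta H(t)}{4G(t)}.\qquad∎$$

The next result is Theorem 4.6 of HKLSSZ. Condition (iii) plays no part in our proof of (1.2), and its equivalence with (ii) is shown essentially as in that paper.

**Theorem 4.2.** *The following are equivalent:*

(i) *$X\in\max\mathcal H_{p,q}(C)$ for some $C$;*

(ii) *$X$ satisfies (U);*

(iii) *for all $\varepsilon,\rho>0$ there is $D>1$ such that $D^qG(Dt)\le\varepsilon G(t)$ for $t\ge\rho\|X\|_p$;*

(iv) *for some $\sigma>0$, one has $\|t\vee\sigma X\|_q\le\|t\vee X\|_p$ for all $t\ge0$.*

**Proof.** Lemma 4.1 gives (i) ⇒ (ii). Lemma 2.2 with $h=x_1\vee\dots\vee x_n$ gives (iv) ⇒ (i), with $C=1/\sigma$.

(ii) ⇒ (iv). Take $B$ from (U) with $\rho=1$, so that $EX^q\le1+B$, and put $\sigma=\frac12(1+B)^{-1/q}$. For $t\le1/2$ we have $\|t\vee\sigma X\|_q\le t+1/2\le E(t\vee X)$. For $t>1/2$,
$$E(t\vee\sigma X)^q\le t^q+\sigma^qH(2t)\le t^q(1+G(2t))\le\big(t+tG(2t)\big)^q\le\big(E(t\vee X)\big)^q.$$

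(ii) ⇒ (iii). For $t\ge\rho$ and every $D>1$,
$$(Dt)^qG(Dt)\log D\le\int_t^{Dt}H(u)\frac{du}u\le B\int_t^\infty u^{q-1}G(u)\,du\le\frac BqH(t)\le\frac{B^2}q\,t^qG(t).\tag{4.1}$$

(iii) ⇒ (ii). With $\varepsilon=1/2$,
$$H(t)\le\sum_{k\ge0}(D^{k+1}t)^qG(D^kt)\le2D^qt^qG(t).\qquad∎\tag{4.2}$$

**Remark 4.3.** HKLSSZ call $X$ *$q$-subregular at $+\infty$* if $\lim_{D\to\infty}\limsup_{t\to\infty}D^qG(Dt)/G(t)=0$. By (4.1), this follows from (U). Conversely, it gives (4.2) for some $D$ and all $t\ge t_0$. For $t<t_0$ we then have $H(t)\le t_0^qG(t)+H(t_0)\le(1+2D^q)t_0^qG(t)$, so (U) holds.

## Section 5. Hypercontractivity of iterated maxima and minima.

Let $\Phi$ be the class of nondecreasing functions $\varphi:\mathbb R_+\to\mathbb R_+$ for which $\varphi(x)/x$ is nonincreasing on $(0,\infty)$. These are the quasi-concave functions of interpolation theory, and they include the truncations $s\vee x\wedge t$. Each $\varphi\in\Phi$ is continuous on $(0,\infty)$. Hence a level set $\{\varphi>y\}$ is empty, all of $\mathbb R_+$, or an open half-line $(u,\infty)$.

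**Lemma 5.1.** *Let $X$ satisfy (L) and (U). There is $\sigma\in(0,1)$, depending only on $p$, $q$ and the constants in these conditions, such that*
$$\|\varphi(\sigma X)\|_q\le\|\varphi(X)\|_p\quad\text{for all }\varphi\in\Phi.$$

**Proof.** Write $\tau(\varepsilon)$ for the constant in (L) with $\rho=1$, and $B(\rho)$ for the constant in (U). Put
$$a=\tau(1/3),\qquad K=2^q(1+B(a)),\qquad b=\tau(1/K),\qquad\sigma=b\wedge(KB(b))^{-1/q}.$$
Then $F(a)\le1/3$, and
$$K\,P(X\le u)\le P(\sigma X\le u)\quad\text{for }0\le u\le b,\tag{5.1}$$
$$K\,P(\sigma X>u)\le P(X>u)\quad\text{for }u\ge b.\tag{5.2}$$
Indeed, (5.1) follows from (L) because $\sigma\le b$, and (5.2) follows from (U) because $P(\sigma X>u)\le(\sigma/u)^qH(u)$.

Let $Y=\varphi(X)$ and $Z=\varphi(\sigma X)$, so that $Z\le Y\le\varphi(1)(1\vee X)$. The case $EY=0$ is trivial, so we may multiply $\varphi$ by a constant and assume $EY=1$. We show that
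$$EZ^q-1\ \le\ K\,E(Z-1)^+-E(1-Z)^+\ \le\ 0.\tag{5.3}$$

For the right inequality, write (1.4) as
$$\int_1^\infty P(Z>y)\,dy\le\int_1^\infty P(Y>y)\,dy=\int_0^1P(Y\le y)\,dy\le\int_0^1P(Z\le y)\,dy.$$
If $\varphi(b)\le1$, then for $y>1$ the set $\{\varphi>y\}$ is empty or equals $(u,\infty)$ with $u\ge b$. So $KP(Z>y)\le P(Y>y)$ by (5.2). If $\varphi(b)>1$, then for $y<1$ the set $\{\varphi\le y\}$ is empty or equals $[0,u]$ with $u\le b$. So $KP(Y\le y)\le P(Z\le y)$ by (5.1). In either case the chain gains a factor $K$, as required.

For the left inequality, note that $P(Z>2)\le EZ/2\le1/2<G(a)$. Hence the set $\{x:\varphi(\sigma x)>2\}$, if it is not empty, equals $(t,\infty)$ with $t>a$ and $\varphi(\sigma t)=2$. On this set $\varphi(\sigma x)\le2x/t$, so (U) gives
$$EZ^qI_{\{Z>2\}}\le2^qB(a)\,P(Z>2)\le2^qB(a)\,E(Z-1)^+.$$
It remains to put $z=Z$ and take expectations in
$$z^q-1\le2^q(z-1)^+-(1-z)^++z^qI_{\{z>2\}},\qquad z\ge0.$$
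This inequality says that $z^q\le z$ on $[0,1]$, follows from convexity on $[1,2]$, and is obvious for $z>2$. Thus (5.3) holds, and $\|Z\|_q\le1=EY$. ∎

We can now prove the main theorem. It contains Lemma 5.1 and Theorem 5.5 of HKLSSZ, together with their converses.

**Theorem 5.2.** *The following are equivalent:*

(i) *$X\in\min\max\mathcal H_{p,q}(C)$ for some $C$;*

(ii) *$X$ satisfies (L) and (U), that is, $X$ is subregular at $0$ and $q$-subregular at $+\infty$;*

(iii) *for some $\sigma>0$, (1.3) holds whenever $0\le s<\infty$ and $s\le t\le\infty$;*

(iv) *for some $D$, (1.2) holds for all $l$ and all $n_1,k_1,\dots,n_l,k_l$;*

(v) *for some $D$, one has $\|M_nm_k(X)\|_q\le D\|M_nm_k(X)\|_p$ for all $n,k$;*

(vi) *for some $D$, one has $\|m_kM_n(X)\|_q\le D\|m_kM_n(X)\|_p$ for all $n,k$.*

*Under (i), the constants $\sigma$ and $D$ can be chosen to depend only on $p$, $q$ and $C$.*

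**Proof.** Lemmas 3.1 and 4.1 give (i) ⇒ (ii), and Lemma 5.1 gives (ii) ⇒ (iii), with the stated dependence of $\sigma$.

(iii) ⇒ (iv). The iterated variable is a 1-homogeneous function $h$ of $n_1k_1\cdots n_lk_l$ independent copies of $X$. As a function of any one coordinate $x$, it arises from $x$ by taking successive maxima and minima with constants. It therefore has the form $s\vee x\wedge t$, and Lemma 2.2 gives (1.2) with $D=1/\sigma$.

Finally, (v) and (vi) are special cases of (iv). Each gives (i) with $C=D$, on taking first $n=1$ and then $k=1$. ∎

**Corollary 5.3.** *There is $\sigma=\sigma(p,q,C)>0$ with the following property. Let $X_1,\dots,X_n\in\min\max\mathcal H_{p,q}(C)$ be independent, not necessarily identically distributed. Let $h:\mathbb R_+^n\to\mathbb R_+$ be a Borel function which belongs to $\Phi$ in each variable. Then*
$$\|h(\sigma X_1,\dots,\sigma X_n)\|_q\le\|h(X_1,\dots,X_n)\|_p.$$
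*If $h$ is also $\alpha$-homogeneous, then $h(X_1,\dots,X_n)\in\min\max\mathcal H_{p,q}(\sigma^{-\alpha})$. This applies to every coordinatewise nondecreasing 1-homogeneous $h$, and in particular to order statistics.*

**Proof.** The inequality follows from Lemmas 3.1, 4.1, 5.1 and 2.2. All the norms are finite, since $h(x)\le h(1,\dots,1)\prod_i(1\vee x_i)$.

A minimum or maximum of copies of $h$ in disjoint groups of variables again belongs to $\Phi$ in each variable, and it inherits the homogeneity of $h$. This gives the second assertion.

If $h$ is nondecreasing and 1-homogeneous, then $h(x_1,\dots,\lambda x_i,\dots,x_n)\le h(\lambda x)=\lambda h(x)$ for $\lambda\ge1$. So $h$ belongs to $\Phi$ in each variable. ∎

Choosing $n$ after the level also gives a direct proof of the comparison result, Theorem 5.4 of HKLSSZ.

**Theorem 5.4.** *Let $X\in\min\max\mathcal H_{p,q}(C)$ and $Y\ge0$. Suppose that $\|m_n(Y)\|_q\le A\|m_n(X)\|_q$ and $\|M_n(Y)\|_q\le A\|M_n(X)\|_q$ for all $n$. Then $P(Y>Dt)\le P(X>t)$ for all $t\ge0$, where $D=D(p,q,A,C)$.*

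**Proof.** Put $D=2AC/\delta^2$. We may assume that $t>0$ and $G(t)<1$. Let $T$ be any of the operations $m_n$, $M_n$. If $P(T(X)>t)\le\delta$, then Lemma 2.1 gives $ET(Y)\le2ACt$, and so $P(T(Y)>Dt)\le\delta^2$.

If $G(t)=0$, this applies to every $M_n$, and hence $Y\le2ACt$ a.s. Otherwise we can choose $T$ so that
$$\delta^2\le P(T(X)>t)\le\delta.$$
For $G(t)>\delta$, take $m_n$ with the least $n$ such that $G(t)^n\le\delta$. For $G(t)\le\delta$, take $M_n$ with the largest $n$ such that $P(M_n>t)\le\delta$, and note that $\delta<P(M_{n+1}>t)\le2P(M_n>t)$.

With this choice, $P(T(Y)>Dt)\le P(T(X)>t)$. The two sides are the values of one strictly increasing function at $P(Y>Dt)$ and at $P(X>t)$, and the claim follows. ∎

## Section 6. Final remarks.

Theorem 5.3 of HKLSSZ gives the inequality of Corollary 5.3 for functions which, in each variable, are positive mixtures of truncations $s\vee x\wedge t$. The class $\Phi$ is strictly larger. A mixture that vanishes at $0$ must be concave, whereas $(x\wedge1)\vee(x/2)$ belongs to $\Phi$.

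Corollary 5.3 is related to work of Bobkov and Houdré (2000). They showed that dimension-free concentration of product measures for the supremum distance is equivalent to the conditions of de Haan and Ridder for stochastic boundedness of centered sample extremes. In logarithmic coordinates, a positive nondecreasing 1-homogeneous function is 1-Lipschitz for that distance. Thus the principle that maxima and minima control all such functions is already present in their paper. Corollary 5.3 is a version for prescribed exponents $p$ and $q$, and its proof does not use their result.

We have not tried to optimize the constants. We have also left aside the applications to Gaussian and stable vectors in Section 6 of HKLSSZ, which require separate small ball estimates.
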